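# An Elementary Strong Approximation for Partitioning-Based Series Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Farrell and Feng proved that the $t$-statistic process of a partitioning-based series estimator with one regressor can be coupled with a Gaussian process under nearly minimal rate restrictions. Their proof rests on Sakhanenko's extensions of the Komlós–Major–Tusnády theorem. We give a proof that invokes no coupling theorem. Observations are absorbed into a Gaussian vector one at a time by scalar quantile transforms, and the errors telescope to a log-determinant. The same argument covers any number of regressors and removes the extra rate restriction for bias-corrected estimators.

## 1. Introduction

Consider i.i.d. observations $(y_i,x_i)$, $1\le i\le n$, with $x_i\in\mathcal X\subset\mathbb R^d$ and
$$y_i=\mu(x_i)+\varepsilon_i,\qquad \mathbb E[\varepsilon_i\mid x_i]=0,\qquad \mathbb E[\varepsilon_i^2\mid x_i]=\sigma^2(x_i).$$
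A partitioning-based estimator of $\mu$ divides $\mathcal X$ into cells of diameter about $h$ and regresses $y_i$ on basis functions that each occupy only a few cells. Confidence bands for $\mu$ and its derivatives can be built from a Gaussian approximation to the whole $t$-statistic process.

The central result of Cattaneo, Farrell and Feng [2, Theorem 6.1], hereafter CFF, supplies this approximation for $d=1$. With sub-exponential errors it needs only $nh\to\infty$, up to logarithms, besides negligible bias. We prove that theorem under its original hypotheses, and for every $d$.

The idea is as follows. Within a cell the least squares score has bounded dimension, and given the regressors each observation moves it in a known direction. Start from a small Gaussian vector and add one observation. Normality is lost only in that direction, so a scalar quantile transform restores it. By Taylor's formula, this correction is $O(\log n)$ times the increase in the log-determinant of the covariance. The corrections therefore sum to $O((\log n)^2)$, which is the accuracy the theorem requires. Apart from elementary facts, we quote only the inequalities of Bernstein and Rosenthal.

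Section 2 lists the assumptions, Section 3 states the results, Section 4 contains all proofs, and Section 5 concludes.

### 1.1. Related Literature

CFF sort the regressors, couple the partial sums of the errors by Sakhanenko's theorems [13, 14], and sum by parts. They then apply two operator inequalities for matrix square roots and an extension of Demko's bound [8] on inverses of banded matrices. For $d>1$ they use Yurinskii's coupling instead, which requires $nh^{3d}\to\infty$ up to logarithms [2, Theorem 6.2]. That restriction reappears in [3]. Yurinskii's method is extended in [4, 5], and Hungarian constructions for Haar and Lipschitz classes are developed in [6]. Zaitsev's multivariate couplings, surveyed in [16], could be applied cell by cell, but this would exchange one deep theorem for another.

The closest methods are those of Zhai [17] and of Fang, Koike and Su [9], who absorb summands into a Gaussian one at a time. Zhai bounds each step in $W_2$ by Talagrand's transportation inequality. Fang, Koike and Su bound it in $W_p$ by semigroup interpolation and a Hermite-type expansion, with a regularized covariance like ours. Their bound involves moments of order $3p$, which for $p\asymp\log n$ cost more logarithms than CFF's sub-exponential condition allows. Our contribution is to make each step one-dimensional, where Taylor's formula suffices.

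Several other devices are borrowed. Updating a Gaussian seed along each incoming vector appears in the discrepancy algorithm of Liu, Sah and Sawhney [11]. Quantile coupling is classical [12], and the telescoping determinant is familiar from Lai and Wei [10]. The exponential weights in Lemma 4.1 are due to Combes and Thomas [7], and the eigenvector argument in Lemma 4.4 follows van Hemmen and Ando [15]. From CFF we keep the plan of conditioning on the regressors first, and the idea of bounding the variance below by testing against a function that the estimator reproduces.

### 1.2. Notation

For a multi-index $q$, $[q]$ is the sum of its entries and $\partial^q$ is the corresponding derivative. At cell boundaries, values and derivatives are limits from within a cell. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_1,\|\cdot\|_\infty$ for the usual vector norms. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. We abbreviate $\mathbb E[g]=\mathbb E[g(x_i)]$, and $\mathbb E_n$ is the sample mean. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $n$, $x$, the cell or the basis index. The positive sequence $r_n$ is bounded away from zero.

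For independent centered $\xi_i$ with total variance at most $V$, we use the following standard inequalities [1].

- *Bernstein:* if $|\xi_i|\le b$, then $\mathbb P(|\sum_i\xi_i|>\sqrt{2Vt}+bt)\le2e^{-t}$ for $t>0$.
- *Rosenthal:* if $\alpha\ge2$, then $\mathbb E|\sum_i\xi_i|^\alpha\le C_\alpha(V^{\alpha/2}+\sum_i\mathbb E|\xi_i|^\alpha)$.

## 2. Setup

The target is $\partial^q\mu$, and the basis $p=(p_1,\dots,p_K)'$ has order $m>[q]$. We state only those parts of CFF's assumptions that are needed. A function is *active* on a cell if it does not vanish identically there.

**Assumption 1 (Data Generating Process).** The support $\mathcal X$ of $x_i$ is compact. On it, the density of $x_i$ and $\sigma^2(\cdot)$ are bounded above and away from zero.

**Assumption 2 (Quasi-Uniform Partition).** The cells $\delta\in\Delta$ are disjoint open polyhedra in $\mathcal X$ whose closures cover $\mathcal X$. Their largest diameter is $h\to0$, and each contains a ball of radius $\gtrsim h$.

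**Assumption 3 (Local Basis).** Let $\mathcal H_k$ be the closure of the union of the cells on which $p_k$ is active.

(a) $\mathcal H_k$ is connected and consists of $O(1)$ cells, and $O(1)$ basis functions are active on it.

(b) $\int_{\mathcal H_k}(a'p(x))^2dx\gtrsim a_k^2h^d$ for all $a\in\mathbb R^K$.

(c) $\|\partial^vp(x)\|\asymp h^{-[v]}$ for $[v]\le[q]$.

Bias correction uses a second basis $\tilde p$. It also uses a set $\Lambda$ of multi-indices $u$ with $[u]=m$, and known functions $b_{u,v}$, $v\in\{0,q\}$, with $|b_{u,v}|\lesssim h^{m-[v]}$. In CFF's notation, $b_{u,v}(x)=h_x^{m-[v]}B_{u,v}(x)$.

**Assumption 4 (Bias Correction).** The basis $\tilde p$ has order $\tilde m>m$ and a partition of mesh $\tilde h\asymp h$. It satisfies Assumptions 2 and 3, with 3(c) holding for $[v]\le m$. For the estimator $j=3$ below, one of the following also holds.

(a) The span of $\tilde p$ contains that of $p$, and $\partial^up=0$ for $u\in\Lambda$.

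(b) Both spans contain the polynomials of degree at most $[q]$.

Let $Q=\mathbb E[pp']$ and $\tilde Q=\mathbb E[\tilde p\tilde p']$. The index $j=0$ denotes least squares, and $j=1,2,3$ denote CFF's three bias corrections. Put $\Pi_0=p$, $\Pi_1=\tilde p$, $\Pi_2=\Pi_3=(p',\tilde p')'$, and
$$\begin{aligned}
\gamma_0(x)'&=\partial^qp(x)'Q^{-1},\qquad\qquad \gamma_1(x)'=\partial^q\tilde p(x)'\tilde Q^{-1},\\
\gamma_2(x)'&=\Big(\gamma_0(x)',\ \gamma_1(x)'-\gamma_0(x)'\,\mathbb E[p\tilde p']\,\tilde Q^{-1}\Big),\\
\gamma_3(x)'&=\Big(\gamma_0(x)',\ \sum_{u\in\Lambda}\big\{b_{u,q}(x)\partial^u\tilde p(x)'-\gamma_0(x)'\,\mathbb E[p\,b_{u,0}\,\partial^u\tilde p']\big\}\tilde Q^{-1}\Big).
\end{aligned}$$
Let $P$ and $\tilde P$ be the population least squares projections onto the two spans. Then $L_jg(x):=\gamma_j(x)'\mathbb E[\Pi_jg]$ satisfies
$$\begin{aligned}
&L_0=\partial^qP,\qquad L_1=\partial^q\tilde P,\qquad L_2=\partial^q(P+\tilde P-P\tilde P),\\
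&L_3g=\partial^qPg+\sum_{u\in\Lambda}\big\{b_{u,q}\,\partial^u\tilde Pg-\partial^qP(b_{u,0}\,\partial^u\tilde Pg)\big\}.
\end{aligned}\tag{2.1}$$

## 3. Uniform Inference

### 3.1. Strong Approximation

Let $\Sigma_j=\mathbb E[\Pi_j\Pi_j'\sigma^2]$ and $\Omega_j(x)=\gamma_j(x)'\Sigma_j\gamma_j(x)$. The linearized $t$-statistic process and its Gaussian counterpart are
$$t_j(x)=\frac{\gamma_j(x)'\sum_{i=1}^n\Pi_j(x_i)\varepsilon_i}{\sqrt{n\,\Omega_j(x)}},\qquad Z_j(x)=\frac{\gamma_j(x)'\Sigma_j^{1/2}\mathbf N}{\sqrt{\Omega_j(x)}},$$
where $\mathbf N$ is a standard normal vector. Set $\beta_0=h^m$ and $\beta_j=h^{m+\varrho}$ for $j\ge1$, where $\varrho>0$ is fixed (a Hölder exponent in CFF).

**Theorem 3.1 (Strong Approximation).** *Let $d\ge1$ and $j\in\{0,1,2,3\}$. Suppose Assumptions 1–3 hold, as does Assumption 4 if $j\geq1$. Suppose that $nh^d\beta_j^2=o(r_n^{-2})$ and that either*

*(i) $\sup_x\mathbb E[|\varepsilon_i|^{2+\nu}\mid x_i=x]<\infty$ for some $\nu>0$, and $\dfrac{n^{\frac2{2+\nu}}(\log n)^{\frac{2+2\nu}{2+\nu}}}{nh^d}=o(r_n^{-2})$; or*

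*(ii) $\sup_x\mathbb E[|\varepsilon_i|^3e^{|\varepsilon_i|}\mid x_i=x]<\infty$ and $\dfrac{(\log n)^4}{nh^d}=o(r_n^{-2})$.*

*Then, after adjoining independent normal variables to the data, one can construct $\mathbf N$ so that*
$$\sup_{x\in\mathcal X}|t_j(x)-Z_j(x)|=o_{\mathbb P}(r_n^{-1}).$$
*More precisely, the supremum is $O_{\mathbb P}(n^{1/(2+\nu)}/\sqrt{nh^d})$ under (i) and $O_{\mathbb P}((\log n)^2/\sqrt{nh^d})$ under (ii).*

**Remark 3.1 (Comparison).** For $d=1$ this is CFF's Theorem 6.1, without its additional condition $(\log n)^{3/2}/\sqrt{nh}=o(r_n^{-2})$ for $j=2,3$. For general $d$ it contains their Theorem 6.2, without the conditions $\nu\ge1$ and $(\log n)^4/(nh^{3d})=o(r_n^{-6})$. Under (ii), with $d=1$ and $j\le1$, an intermediate bound in CFF's proof is smaller than ours by a factor $\log n$. The statement of their theorem does not use that factor.

### 3.2. Studentization

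CFF pass from $t_j$ to the feasible statistic by a separate linearization, their Lemma 6.1. It plays no part in proving Theorem 3.1. We include it so that the feasible result is also self-contained.

Let $\widehat\gamma_j$ be $\gamma_j$ with $\mathbb E_n$ in place of $\mathbb E$. The estimator is $\widehat{\partial^q\mu}_j(x)=\widehat\gamma_j(x)'\mathbb E_n[\Pi_j(x_i)y_i]$, written $\widehat\mu_j$ when $q=0$. Put
$$\widehat\Sigma_j=\mathbb E_n\big[\Pi_j\Pi_j'\,(y_i-\widehat\mu_j(x_i))^2\big],\qquad \widehat\Omega_j=\widehat\gamma_j'\widehat\Sigma_j\widehat\gamma_j,\qquad \widehat T_j=\frac{\widehat{\partial^q\mu}_j-\partial^q\mu}{(\widehat\Omega_j/n)^{1/2}}.$$

**Assumption 5 (Approximation Error).** The derivatives of $\mu$ up to order $m$ are bounded, and $\varrho\le1$. Some $s$ in the span of $p$ satisfies
$$\Big|\partial^v(\mu-s)-\sum_{u\in\Lambda}b_{u,v}\,\partial^u\mu\Big|\lesssim h^{m+\varrho-[v]},\qquad v\in\{0,q\}.$$
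If $j\ge1$, some $\tilde s$ in the span of $\tilde p$ satisfies $|\partial^v(\mu-\tilde s)|\lesssim h^{\tilde m-[v]}$ for $[v]\le m$.

**Corollary 3.1 (Feasible Statistic).** *If Assumption 5 is added to Theorem 3.1, then $\sup_x|\widehat T_j(x)-Z_j(x)|=o_{\mathbb P}(r_n^{-1})$.*

## 4. Main Technical Lemmas and Proofs

### 4.1. Technical Lemma

Attach to each function $\pi_k$ of either basis a point $z_k$ in a cell where it is active. By Assumption 3(a), $\pi_k$ vanishes beyond distance $O(h)$ from $z_k$. Comparing volumes shows that, for $t\ge1$,
$$\text{a ball of radius }th\text{ meets }O(t^d)\text{ cells and contains }z_k\text{ for }O(t^d)\text{ indices }k.\tag{4.1}$$
In particular there are $O(h^{-d})$ cells and basis functions.

**Lemma 4.1 (Weights and Variance).** *Under Assumptions 1–3, and Assumption 4 where $\tilde p$ is involved, $\|Q^{-1}\|_\infty$ and $\|\tilde Q^{-1}\|_\infty$ are $O(h^{-d})$, and*
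$$\|\gamma_j(x)\|_1\lesssim h^{-d-[q]},\qquad \Omega_j(x)\gtrsim h^{-d-2[q]}.$$

*Proof.* Call a matrix *local* if its $(k,l)$ entry is $O(1)$ and vanishes unless $\|z_k-z_l\|\lesssim h$. Such a matrix has $O(1)$ nonzero entries in each row and column, so its norm is at most a constant times its largest absolute entry. After multiplication by $h^{-d}$, the matrices $Q$, $\tilde Q$, $\mathbb E[p\tilde p']$ and $\mathbb E[p\,b_{u,0}\partial^u\tilde p']$ are local. Summing Assumption 3(b) over $k$ gives $h^{-d}Q\succeq cI$ and $h^{-d}\tilde Q\succeq cI$ for some $c>0$.

Fix $x$, and let $W=\operatorname{diag}(e^{\theta\|z_k-x\|/h})$ with $0<\theta\le1$. If $A$ is local, then $WAW^{-1}-A$ is local with entries $O(\theta)$. Hence $\|WAW^{-1}\|\lesssim1$. For a small constant $\theta$, also $\|WA^{-1}W^{-1}\|\le2/c$ when $A=h^{-d}Q$ or $h^{-d}\tilde Q$. So local matrices and these two inverses preserve the property $\|Wa\|\lesssim1$ of a vector $a$. That property implies $|a_k|\lesssim e^{-\theta\|z_k-x\|/h}$, and then $\|a\|_1\lesssim1$ by (4.1).

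Taking $x=z_k$ and starting from the $k$th unit vector bounds the row sums of the symmetric matrices $Q^{-1}$ and $\tilde Q^{-1}$. Starting from $h^{[q]}\partial^qp(x)$, $h^{[q]}\partial^q\tilde p(x)$ and $h^{[q]}b_{u,q}(x)\partial^u\tilde p(x)$ gives $\|W\gamma_j(x)\|\lesssim h^{-d-[q]}$. This proves the bound on $\|\gamma_j(x)\|_1$. It also shows that the kernel $\mathcal K(z)=\gamma_j(x)'\Pi_j(z)$ satisfies
$$|\mathcal K(z)|\lesssim h^{-d-[q]}e^{-\theta\|z-x\|/h}.$$

For the variance, we choose a function $g$ with
$$\mathbb E[\mathcal Kg]=\partial^qg(x),\qquad |\partial^qg(x)|\gtrsim h^{-[q]},\qquad |g(z)|\lesssim(1+\|z-x\|/h)^{[q]}.$$
For $j=0$, or $j=3$ under 4(a), take the $p_k$ that maximizes $|\partial^qp_k(x)|$. For $j=1,2$, take the analogous $\tilde p_k$. For $j=3$ under 4(b), take $g(z)=((z-x)/h)^q$. The three properties follow from (2.1) and Assumption 3. By Hölder's inequality and Assumption 1,
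$$h^{-3[q]}\lesssim\big(\mathbb E|\mathcal Kg|\big)^3\le\mathbb E[\mathcal K^2]\,\big(\mathbb E[|\mathcal K|^{1/2}|g|^{3/2}]\big)^2\lesssim\Omega_j(x)\,h^{-d-[q]}\,h^{2d}.\qquad\square$$

### 4.2. Coupling Lemmas

We work with centered variables $\varepsilon$ of finite variance $\sigma^2$ that satisfy Sakhanenko's moment condition
$$\mathbb E\big[|\varepsilon|^3e^{|\varepsilon|}\big]\le\sigma^2.\tag{4.2}$$
Since $\sigma^3\le\mathbb E|\varepsilon|^3$, this forces $\sigma\le1$.

**Lemma 4.2 (One Observation).** *Let $\varepsilon$ satisfy (4.2), let $\zeta\sim\mathsf N(0,1)$ be independent of it, and let $R\ge1$ and $0<\ell\le1/(4R)$. There is a function $Y$ of $\zeta+\ell\varepsilon$ such that $Y\sim\mathsf N(0,1+\ell^2\sigma^2)$ and*
$$\mathbb P\big(|Y-\zeta-\ell\varepsilon|>52R^2\ell^3\sigma^2\big)\le2e^{-R^2/4}.$$

*Proof.* Let $\Phi$ and $\phi$ be the standard normal distribution function and density. The distribution functions of $\zeta+\ell\varepsilon$ and of $\mathsf N(0,1+\ell^2\sigma^2)$ are
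$$F(z)=\mathbb E\,\Phi(z-\ell\varepsilon),\qquad H(z)=\mathbb E\,\Phi(z-\ell\sigma\zeta).$$
Both are continuous and strictly increasing, so $Y=H^{-1}(F(\zeta+\ell\varepsilon))$ has the required law.

Fix $|z|\le R$. For every real $t$,
$$|\Phi'''(z-t)|\le(1+2R^2+2t^2)\,e^{R|t|-t^2/2}\phi(z)\le5R^2e^{R|t|}\phi(z).$$
Expand $\Phi$ to second order about $z$. The first two moments of $\varepsilon$ and $\sigma\zeta$ agree, and $\mathbb E[|\zeta|^3e^{|\zeta|/4}]\le6$. Therefore
$$|F(z)-H(z)|\le R^2\ell^3\phi(z)\Big(\mathbb E\big[|\varepsilon|^3e^{|\varepsilon|}\big]+6\sigma^3\Big)\le7R^2\ell^3\sigma^2\phi(z).$$
For $|y-z|\le1/R$, Jensen's inequality gives
$$F'(y)=\phi(y)\,\mathbb E\,e^{y\ell\varepsilon-\ell^2\varepsilon^2/2}\ge e^{-1/2}\phi(y)\ge e^{-2}\phi(z).$$
Put $w=52R^2\ell^3\sigma^2$, so that $w\le1/R$. Since $52e^{-2}>7$, the last two displays give $F(z-w)\le H(z)\le F(z+w)$.

On the event $|Y|\le R$, take $z=Y$ to obtain $|Y-\zeta-\ell\varepsilon|\le w$. The complement has probability at most $2e^{-R^2/4}$, because $Y$ has variance at most 2. $\square$

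**Lemma 4.3 (Telescoping Coupling).** *Let $\varepsilon_1,\dots,\varepsilon_n$ be independent and satisfy (4.2) with variances $\sigma_i^2$. Let $a_i\in\mathbb R^D$ be nonrandom with $\|a_i\|\le1$. For $R\ge1$, put*
$$C_i=16R^2I+\sum_{l\le i}\sigma_l^2a_la_l',$$
*and let $G_0\sim\mathsf N(0,C_0)$ be independent of the errors. There is a function $G_n\sim\mathsf N(0,C_n)$ of $(G_0,\varepsilon_1,\dots,\varepsilon_n)$ such that, with probability at least $1-2ne^{-R^2/4}$,*
$$\Big\|G_n-G_0-\sum_{i=1}^na_i\varepsilon_i\Big\|\le104\,DR^2\log(1+n).$$

*Proof.* Discard the indices with $a_i=0$. Suppose $G_{i-1}\sim\mathsf N(0,C_{i-1})$ has been built from $G_0,\varepsilon_1,\dots,\varepsilon_{i-1}$. Set
$$\ell=(a_i'C_{i-1}^{-1}a_i)^{1/2}\le\frac1{4R},\qquad \zeta=\frac{a_i'C_{i-1}^{-1}G_{i-1}}{\ell},\qquad U=G_{i-1}-\frac{a_i}{\ell}\zeta.$$
Then $\zeta$ is standard normal, and $U$ is Gaussian with covariance $C_{i-1}-a_ia_i'/\ell^2$. The two are jointly Gaussian and uncorrelated, so $U,\zeta,\varepsilon_i$ are independent.

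Take $Y$ from Lemma 4.2 and define $G_i=U+a_iY/\ell$. Then $G_i\sim\mathsf N(0,C_i)$, and
$$G_i-G_{i-1}-a_i\varepsilon_i=\frac{a_i}{\ell}\,(Y-\zeta-\ell\varepsilon_i).$$
Except with probability $2e^{-R^2/4}$, this vector has norm at most
$$52R^2\ell^2\sigma_i^2\le104R^2\log(1+\ell^2\sigma_i^2)=104R^2\log\frac{\det C_i}{\det C_{i-1}}.$$
Sum over $i$ and use $C_n\preceq(1+n)C_0$. $\square$

The last lemma compares conditional and unconditional covariances. It needs no lower bound on eigenvalues, which is why $j=2,3$ require no separate treatment.

**Lemma 4.4 (Square Roots).** *Let $\xi_i\in\mathbb R^D$ be independent with $\|\xi_i\|\le1$. Put $A=\sum_i\xi_i\xi_i'$ and $B=\mathbb EA$. For $t>0$,*
$$\mathbb P\big(\|A^{1/2}-B^{1/2}\|>3D\sqrt t\big)\le2D^2e^{-t}.$$

*Proof.* Rotate coordinates so that $B^{1/2}=\operatorname{diag}(\omega_1,\dots,\omega_D)$. The entry $A_{kl}$ has variance at most $\min(\omega_k^2,\omega_l^2)\le\omega_k\omega_l$, and its centered summands are bounded by 1. By Bernstein's inequality, except with probability $2D^2e^{-t}$,
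$$|A_{kl}-B_{kl}|\le\sqrt{2t\omega_k\omega_l}+t\quad\text{for all }k,l.$$

Let $w$ be a unit eigenvector of $E=A^{1/2}-B^{1/2}$ with eigenvalue $\lambda$, and put $\kappa=w'(A^{1/2}+B^{1/2})w\ge|\lambda|$. The identity $A-B=A^{1/2}E+EB^{1/2}$ and the Cauchy–Schwarz inequality give
$$|\lambda|\kappa=|w'(A-B)w|\le D\sqrt{2t}\;w'B^{1/2}w+Dt\le D\sqrt{2t}\,\kappa+Dt.$$
Either $|\lambda|\le\sqrt t$, or $\kappa>\sqrt t$ and division by $\kappa$ gives $|\lambda|\le3D\sqrt t$. $\square$

### 4.3. Proof of Theorem 3.1

Let $S=\sum_i\Pi_j(x_i)\varepsilon_i$. We construct $G\sim\mathsf N(0,n\Sigma_j)$ close to $S$. Any such $G$ can be written as $\sqrt n\,\Sigma_j^{1/2}\mathbf N$, by completing $\mathbf N$ with independent normal coordinates on the kernel of $\Sigma_j$. Lemma 4.1 then gives
$$\sup_x|t_j(x)-Z_j(x)|\lesssim\frac{\|S-G\|_\infty}{\sqrt{nh^d}}.\tag{4.3}$$
In constructing $G$ we may rescale $\Pi_j$ by a constant so that $\|\Pi_j\|\le1$. Under either rate condition there are $o(n)$ cells.

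**Step 1: exponential moments.** Suppose that, for some $\tau>0$,
$$\mathbb E\big[|\varepsilon_i|^3e^{|\varepsilon_i|/\tau}\mid x_i\big]\le\tau\,\sigma^2(x_i).\tag{4.4}$$
We show, without using a lower bound on $\sigma^2$, that $G$ can be chosen with
$$\|S-G\|_\infty\lesssim\tau(\log n)^2\quad\text{with probability }1-O(1/n).\tag{4.5}$$
Dividing the errors by $\tau$, we may take $\tau=1$.

For $\delta\in\Delta$, let $a_\delta(x)$ consist of the coordinates of $\Pi_j(x)\mathbf 1\{x\in\delta\}$ that are active on $\delta$. By (4.1), $a_\delta$ has bounded dimension, and each coordinate of $\Pi_j$ occurs in $O(1)$ of these vectors. Put
$$S_\delta=\sum_ia_\delta(x_i)\varepsilon_i,\qquad A_\delta=\sum_i\sigma^2(x_i)a_\delta(x_i)a_\delta(x_i)',\qquad B_\delta=\mathbb EA_\delta.$$
After padding with zeros, $S=\sum_\delta S_\delta$ almost surely and $n\Sigma_j=\sum_\delta B_\delta$.

Let $R^2=8\log n$. Condition on the regressors, and apply Lemma 4.3 to the observations in each cell, using independent seeds $G_{0,\delta}$. Write the resulting vector as
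$$G_\delta=(16R^2I+A_\delta)^{1/2}\mathbf N_\delta.$$
The construction is an explicit formula in the conditional distribution functions, so it is measurable in the regressors too. Different cells use disjoint errors and seeds. Hence the $\mathbf N_\delta$ are independent standard normal vectors given the regressors, and therefore also unconditionally. It follows that
$$G:=\sum_\delta B_\delta^{1/2}\mathbf N_\delta\sim\mathsf N(0,n\Sigma_j).$$

In each cell,
$$\|S_\delta-B_\delta^{1/2}\mathbf N_\delta\|\le\|G_\delta-G_{0,\delta}-S_\delta\|+\|G_{0,\delta}\|+\big(4R+\|A_\delta^{1/2}-B_\delta^{1/2}\|\big)\|\mathbf N_\delta\|.$$
With probability $1-O(1/n)$, the following bounds hold in all cells at once. The first term is $O((\log n)^2)$ by Lemma 4.3, since there are $n$ observations in total. The other two terms are $O(\log n)$, by Gaussian tail bounds and Lemma 4.4 with $t=2\log n$. Each coordinate of $S-G$ involves $O(1)$ cells, so (4.5) follows.

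Under (ii), condition (4.4) holds with a constant $\tau$ because $\sigma^2$ is bounded below. Then (4.3) and (4.5) prove the theorem in that case.

**Step 2: polynomial moments.** Under (i), put $\alpha=2+\nu$ and $M=(nh^d)^{1/\alpha}$. Split $\varepsilon_i=\varepsilon_i^\flat+\varepsilon_i^\sharp$, where
$$\varepsilon_i^\flat=\varepsilon_i\mathbf 1\{|\varepsilon_i|\le M\}-\mathbb E[\varepsilon_i\mathbf 1\{|\varepsilon_i|\le M\}\mid x_i],$$
and split $S=S^\flat+S^\sharp$ accordingly. Since $|\varepsilon_i^\flat|\le2M$, these errors satisfy (4.4) with $\tau=4M$ and their own conditional variance $\sigma_\flat^2$. Step 1 gives a centered Gaussian $G^\flat$ with the covariance of $S^\flat$ and
$$\|S^\flat-G^\flat\|_\infty=O_{\mathbb P}\big(n^{1/\alpha}h^{d/\alpha}(\log n)^2\big)=o_{\mathbb P}(n^{1/\alpha}).$$
The last equality holds because $nh^d\beta_j^2\to0$ forces $h$ to decay at least as fast as a negative power of $n$.

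Both $\sigma^2-\sigma_\flat^2$ and the conditional variance of $\varepsilon_i^\sharp$ lie between $0$ and $2\,\mathbb E[\varepsilon_i^2\mathbf 1\{|\varepsilon_i|>M\}\mid x_i]\lesssim M^{-\nu}$. Draw
$$G^\sharp\sim\mathsf N\big(0,\ n\,\mathbb E[\Pi_j\Pi_j'(\sigma^2-\sigma_\flat^2)]\big)$$
independently, so that $G=G^\flat+G^\sharp\sim\mathsf N(0,n\Sigma_j)$. Every coordinate of $S^\sharp$ and $G^\sharp$ has variance $O(nh^dM^{-\nu})=O(M^2)$. Rosenthal's inequality gives
$$\mathbb E|S_k^\sharp|^\alpha+\mathbb E|G_k^\sharp|^\alpha\lesssim M^\alpha+nh^d=2nh^d.$$
Summing over the $O(h^{-d})$ coordinates yields $\mathbb E\|S^\sharp-G^\sharp\|_\infty^\alpha\lesssim n$. Thus $\|S-G\|_\infty=O_{\mathbb P}(n^{1/\alpha})$, and (4.3) completes the proof. $\square$

### 4.4. Proof of Corollary 3.1

This argument follows the same lines as CFF's. Put $\eta=\sqrt{\log n/(nh^d)}$. Now let $M=(n/\log n)^{1/(2+\nu)}$ under (i) and $M=\log n$ under (ii). The rate conditions say that
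$$M\eta\sqrt{\log n}+\sqrt{nh^d}\,\beta_j=o(r_n^{-1}).\tag{4.6}$$
All bounds below are uniform in $x$ and in the matrix indices.

*Weights.* By Bernstein's inequality, the sample versions of the local matrices in the proof of Lemma 4.1 differ from them by $O_{\mathbb P}(\eta)$ entrywise, and hence in $\|\cdot\|_\infty$. By Lemma 4.1 and a Neumann series, the same holds for the two inverses. So $\|\widehat\gamma_j-\gamma_j\|_1=O_{\mathbb P}(h^{-d-[q]}\eta)$.

Bernstein's inequality also gives $\mathbb E_n|\pi_k|=O_{\mathbb P}(h^d)$. The sample projection $P_n$ therefore satisfies $|\partial^vP_ng|\le O_{\mathbb P}(h^{-[v]})\sup|g|$ for $[v]\le[q]$, uniformly in $g$. The same holds for $\tilde P_n$ with $[v]\le m$.

*Bias.* Since $\tilde P_n\tilde s=\tilde s$, we have $\partial^v(\mu-\tilde P_n\mu)=O_{\mathbb P}(h^{\tilde m-[v]})$ for $[v]\le m$. This bounds the conditional bias for $j=1$. For $j=0,2,3$, the sample form of (2.1) expresses the conditional bias as $\partial^qP_ne_0-e_q$, where $e_v$ is respectively
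$$\partial^v(\mu-s),\qquad\partial^v(\mu-\tilde P_n\mu),\qquad\partial^v(\mu-s)-\sum_{u\in\Lambda}b_{u,v}\,\partial^u\tilde P_n\mu.$$
In each case $e_v=O_{\mathbb P}(\beta_jh^{-[v]})$. So the bias is $O_{\mathbb P}(\beta_jh^{-[q]})$ for every $j$.

*Noise.* The coordinates of $G$ have variance $O(nh^d)$, so Section 4.3 gives $\|S\|_\infty=O_{\mathbb P}(\sqrt{nh^d\log n})$. Hence $t_j=O_{\mathbb P}(\sqrt{\log n})$ and
$$\sqrt{n/\Omega_j}\,\big(\widehat{\partial^q\mu}_j-\partial^q\mu\big)=t_j+O_{\mathbb P}\big(\eta\sqrt{\log n}+\sqrt{nh^d}\,\beta_j\big).\tag{4.7}$$
The same bounds at $q=0$ give $\widehat\mu_j-\mu=O_{\mathbb P}(\eta+\beta_j)=O_{\mathbb P}(\eta)$.

*Variance.* The variable $\pi_k(x_i)\pi_l(x_i)\varepsilon_i^2\mathbf 1\{|\varepsilon_i|\le M\}$ is $O(M^2)$ and has variance $O(M^2h^d)$. Moreover $\mathbb E[\varepsilon_i^2\mathbf 1\{|\varepsilon_i|>M\}]\lesssim h^d(M\eta)^2$. By the inequalities of Bernstein and Markov,
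$$(\mathbb E_n-\mathbb E)[\pi_k\pi_l\,\varepsilon_i^2]=O_{\mathbb P}(h^dM\eta),$$
and likewise with $|\pi_k\pi_l|$ in place of $\pi_k\pi_l$. Replacing $\varepsilon_i^2$ by the squared residual changes it by at most $O_{\mathbb P}(\eta)(1+\varepsilon_i^2)$. So the entries of $\widehat\Sigma_j-\Sigma_j$ are $O_{\mathbb P}(h^dM\eta)$, while those of $\Sigma_j$ are $O(h^d)$.

Lemma 4.1 and the bound on the weights now give $\widehat\Omega_j/\Omega_j=1+O_{\mathbb P}(M\eta)$. By (4.6) and (4.7), $\sup_x|\widehat T_j(x)-t_j(x)|=o_{\mathbb P}(r_n^{-1})$, and Theorem 3.1 finishes the proof. $\square$

## 5. Conclusion

The strong approximation of CFF needs only the total score in each cell to be coupled, not the path of partial sums. Given the regressors, that total can be coupled by scalar quantile transforms whose errors telescope. The construction does not depend on sorting the regressors or on $\Sigma_j$ being nonsingular. One proof therefore covers all four estimators in every dimension.
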